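\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\bn{\bigskip\noindent}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\X{{\cal X}}
\def\OO{{\cal O}}
\def\ep{\varepsilon}
\def\ty#1{\mathsf{#1}}

\title{The flexible and the asymmetric icosahedra\\ of edge length 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The icosahedra with all edges of length 1, self-intersections permitted, have been classified under the assumption that they have a symmetry. We remove this assumption for the flexible ones. Every flexible icosahedron has a half-turn interchanging opposite vertices, and the {\sc Gram}-matrices of all solutions with this symmetry form one irreducible curve. In particular, only finitely many icosahedra have trivial automorphism group. They fall into at most 168 classes.
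\end{abstract}

\section{Introduction}
Following Brakhage, Niemeyer, Plesken, Robertz and Strzelczyk \cite{BNPRS}, an \emph{icosahedron} is a placement of the 12 vertices of the abstract icosahedron at different points of $\R^3$ such that all 30 edges have length 1. Faces may cross. The combinatorial automorphism group $A\cong C_2\times A_5$ acts on the {\sc Gram}-matrices of the vertices, taken with respect to their center of mass. The orbits are the equivalence classes of icosahedra, and the stabilizers are their automorphism groups. The central involution $d\in A$ maps each vertex to the opposite one.

\bn The main theorem of \cite{BNPRS} lists 35 classes whose group is neither trivial nor $\langle d\rangle$, and infinitely many with group $\langle d\rangle$. On the latter, $d$ acts as a half-turn. The equations of this case are shown there to define a set of dimension 1, whose components are not determined. For the trivial group two numerical solutions are reported. It remained open whether this group occurs finitely often, and whether there are further flexible icosahedra.

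\bn We answer these questions, and we do so over $\C$. A \emph{solution} is any map from the 12 vertices to $\C^3$ satisfying the 30 edge equations; vertices may coincide. It is \emph{line-symmetric} if a half-turn maps each vertex to the opposite one. An icosahedron is \emph{flexible} if it is not isolated among the real solutions modulo motions, and \emph{rigid} otherwise.

\begin{theorem}\label{main}
1.) A solution which is not line-symmetric is isolated among all complex solutions modulo motions. In particular, every flexible icosahedron is line-symmetric.\\
2.) The {\sc Gram}-matrices of the line-symmetric solutions form one irreducible curve. On it, the squared length of each of the 30 diagonals of combinatorial distance 2 is a function of degree 48. The curve contains infinitely many icosahedra, and all but finitely many of these are flexible.\\
3.) The icosahedra with trivial automorphism group fall into finitely many equivalence classes. There are at most 168 of them.
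\end{theorem}

\noindent The classification thus takes the following form.
\[
\begin{array}{|l|c|c|}
\hline
\mbox{Automorphism group}&\mbox{Classes in \cite{BNPRS}}&\mbox{With Theorem \ref{main}}\\ \hline
\mbox{neither } \{1\} \mbox{ nor } \langle d\rangle&35&35\\ \hline
\langle d\rangle&\infty&\infty,\mbox{ on one irreducible curve}\\ \hline
\{1\}&\mbox{no upper bound}&\leq168,\mbox{ all rigid}\\ \hline
\end{array}
\]
We do not determine the exact number in the last row, and we prove no lower bound for it. Nor do we decide whether a rigid line-symmetric icosahedron exists. Only the constant 168 depends on the computer calculations of \cite{BNPRS}.

\bn A curve of solutions must go to infinity, and we determine all ways in which it can do so. Sections~\ref{ends} and~\ref{limits} provide the tools, and Section~\ref{classify} shows that there are just three types of ends. Line symmetry is deduced in Section~\ref{line}, irreducibility in Section~\ref{curve}, and the bound in Section~\ref{bound}.

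Places of function fields were applied to flexible polyhedra by Connelly, Sabitov and Walz \cite{CSW}, and Gaifullin and Ignashchenko \cite{GI} studied the exponentials of the dihedral angles on the complex configuration space. The work closest in method is that of Gallet, Grasegger, Legersk\'y and Schicho. They recover {\sc Bricard}'s classification of flexible octahedra from points at infinity \cite{GGLS1}, and they show that each flex has a chordless cycle whose signed edge lengths sum to zero \cite{GGLS2}. The hexagons in Lemma~\ref{levels} are such cycles. The tree of ${\rm PGL}_2$ is also used for flexible polyhedra in \cite{Hyp}. That line symmetry produces flexes goes back to {\sc Bricard}, cf.\ \cite{Schulze}. Here we need the converse.

Theorem~\ref{main} has the following geometric consequence.

\begin{proposition}\label{cons}
Every icosahedron without self-intersections is rigid. During any flex of an icosahedron all 30 dihedral angles vary.
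\end{proposition}

\section{Ends, levels and heights}\label{ends}
Let $Q$ be the squared length on $\C^3$ and $B$ its bilinear form, $B(v,v)=Q(v)$. A \emph{motion} is an affine isometry of determinant 1. A motion fixing three non-collinear points is the identity. {\sc Gram} determinants show that a face spans a non-degenerate plane, that four points of mutual distance 1 are not coplanar, and that five such points do not exist.

Let $\X$ be the affine variety of solutions modulo motions, obtained by pinning one face. Passing to {\sc Gram}-matrices identifies each solution with its mirror image. No solution is planar, since five rotations by $\pm60^\circ$ never compose to the identity. So this map is two-to-one. Put $X^*:=X\circ d$. Then $X$ is line-symmetric if and only if $X^*=X$ in $\X$. Indeed, the motion in question has trivial square, and it is not the identity, as otherwise six points would have mutual distance 1.

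We use the same name for a vertex and its position. Six vertices and their neighbours, in cyclic order, are named as follows:
\[
\begin{array}{lll}
p:\ q,x,p_1,p_2,y,& r:\ p_1,p_2,y',s,x',& x:\ p,q,q_1,x',p_1,\\
q:\ p,y,q_2,q_1,x,& s:\ q_1,q_2,y',r,x',& y:\ p,q,q_2,y',p_2.
\end{array}
\]
Then $d=(p,s)(q,r)(x,y')(y,x')(p_1,q_2)(p_2,q_1)$. The 8 faces meeting an edge form its \emph{cap}. The cap of $pq$ is bounded by the hexagon $x,p_1,p_2,y,q_2,q_1$. The 10 faces meeting a face $a_0a_1a_2$ form a \emph{half}. Its boundary hexagon consists of vertices $c_j$ adjacent to $a_j$ and vertices $b_j=d(c_j)$ adjacent to $a_{j\pm1}$ and $c_{j\pm1}$, with indices modulo 3.

Every chordless cycle of even length bounds a cap or a half. To see this, note that its length is at least 6, so that one side has at most three interior vertices. They form a connected set, and each vertex of the cycle is adjacent to one or two of them. This excludes a path of three vertices other than a face, and a single vertex gives a pentagon.

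\bn An \emph{end} is a point at infinity of the smooth projective model of an irreducible curve in $\X$. It yields a solution over $K=\C((\ep))$ which is not defined over $\OO=\C[[\ep]]$. Let $\nu$ be the valuation, and let a bar denote residues. We write $o(\mu)$ for elements of $\ep\mu\OO$, and $f\approx g$ for $f=g(1+o(1))$.

We use affine coordinates $(h,u,w)$ with $Q=h^2+uw$. The \emph{scalings} $(h,\lambda u,w/\lambda)$, the \emph{flip} $(-h,w,u)$, the \emph{shears}
\[
(h-\kappa u/2,\ u,\ w+\kappa h-\kappa^2u/4)
\]
and the \emph{opposite shears}, with $u$ and $w$ interchanged, all have determinant 1. The $\OO$-lattices spanned by orthonormal bases are the vertices of the tree of ${\rm SO}_3(K)\cong{\rm PGL}_2(K)$, cf.\ \cite[II.1]{Serre}. In suitable coordinates any path in this tree is $L_0,\ldots,L_m$, where
\[
L_j=\{\nu(h)\geq0,\ \nu(u)\geq j,\ \nu(w)\geq-j\}.
\]
The lattices containing the unit vector $(1,0,0)$ are exactly the $L_j$, $j\in{\mathbb Z}$. A face $F$ with vertices $0$, $(1,0,0)$, $(\frac12,u,w)$ has $uw=\frac34$. Hence its edge vectors lie in exactly one lattice $L(F)$, namely $L_{\nu(u)}$.

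\begin{lemma}\label{levels}
At each end there are coordinates such that $L(F)=L_{\ell(F)}$ for all faces $F$, where the \underline{levels} $\ell(F)$ have minimum $0$ and maximum $m>0$. For $0\leq j<m$ the faces of level at most $j$ form a cap, a half, or the complement of a cap.
\end{lemma}

\begin{proof}
The $L(F)$ are not all equal, as the solution is not integral. Take an edge of the subtree spanned by them, and write it as $\{L_0,L_1\}$. It splits the faces into two classes. Let $H$ be the graph of the edges between the two classes. Their vectors lie in $L_0\cap L_1$, so they have $\bar h=\pm1$ and $\bar u=0$. If two vertices are joined by a path of length $n$ in $H$, then $Q$ of their difference is congruent to the square of an integer of the parity of $n$. So the vertices of a component of $H$ induce a bipartite subgraph. All degrees in $H$ are even, and among any three neighbours of a vertex two are adjacent. Thus each component is a chordless even cycle, hence one of our hexagons. Two of these always meet, so $H$ is a single hexagon. Each of its sides has at least 8 faces. Since $3\cdot8>20$, the subtree has only two leaves and is a path.
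\end{proof}

We call the faces of level $0$ the \emph{bottom} and those of level $m$ the \emph{top}. The coordinates $(-h,\ep^mw,\ep^{-m}u)$ replace $\ell$ by $m-\ell$ and interchange the two. We refer to this as \emph{reversing}. Since faces are non-degenerate, we have:
\begin{itemize}
\item[(S)] On a face of level $\ell$ all three edges have $\nu(\Delta u)\geq\ell$, and at least two have equality. The same holds for $\nu(\Delta w)\geq-\ell$.
\end{itemize}
On an edge between faces of different levels we therefore have $\nu(\Delta u\,\Delta w)>0$ and
\begin{equation}\label{dh}
\Delta h=\pm\sqrt{1-\Delta u\,\Delta w}=\pm\left(1-\tfrac12\Delta u\,\Delta w+o(\Delta u\,\Delta w)\right).
\end{equation}
After a translation all $h_v$ lie in $\OO$. We call $\bar h_v$ the \emph{height} of $v$. Along the hexagons of Lemma~\ref{levels} it changes by $\pm1$ at each step. A vertex of a hexagon is a \emph{turn} if its two neighbours on the hexagon have equal heights.

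For each edge $e=v_1v_2$ fix an order of its vertices and of its faces $F=v_1v_2v_3$ and $F'=v_1v_2v_4$. In positively oriented coordinates with $v_1=0$, $v_2=(1,0,0)$ put $t_e:=u_{v_4}/u_{v_3}$. This is the exponential $e^{i\theta}$ of the dihedral angle, a regular function on $\X$ without zeros, and
\[
Q(v_3-v_4)=\tfrac34\,(2-t_e-t_e^{-1}).
\]
We have $t_e=1$ if and only if $v_3=v_4$. At an end, in positively oriented coordinates as in Lemma~\ref{levels},
\begin{equation}\label{val}
\nu(t_e)=(\bar h_{v_2}-\bar h_{v_1})\,(\ell(F')-\ell(F)).
\end{equation}
This is clear for equal levels. For different levels, a shear and an opposite shear, both fixing $L(F)$ and $L(F')$, move $v_2-v_1$ to $(\pm1,0,0)$. In case of the minus sign one then applies the flip. In particular $\sum_e|\nu(t_e)|=6m$.

\section{Limits and parabolas}\label{limits}
Translate a boundary vertex of the bottom to the origin. Then the bottom has integral coordinates, and its residues form its \emph{limit}. In the limit the boundary hexagon lies in the degenerate plane $u=0$. The interior vertices lie outside this plane by (S), since each forms a face with a boundary edge. For an interior vertex $v$ put $\alpha=1/\bar u_v$. The points $(h,0,w)$ at distance 1 from $\bar v$ form the parabola
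\[
w=f_v(h):=\bar w_v+\alpha\left((h-\bar h_v)^2-1\right).
\]
Scalings, shears and translations act transitively on such parabolas without changing $h$ on the plane. By reversing, the top has a limit and parabolas as well.

For $f=\kappa_2h^2+2\kappa_1h+\kappa_0$ put $D(f):=\kappa_1^2-\kappa_2\kappa_0-\kappa_2^2$. This is invariant under $h\mapsto{\rm const}\pm h$. If $f_v,f_{v'}$ have leading coefficients $\alpha,\beta$, then expanding gives
\begin{equation}\label{D}
D(f_v-f_{v'})=\alpha\beta\,Q(\bar v-\bar v').
\end{equation}
If $v,v'$ are adjacent and $f_v-f_{v'}$ has two zeros differing by $k\neq0$, this reads
\begin{equation}\label{k}
(k^2-4)(\alpha-\beta)^2=4\alpha\beta .
\end{equation}
Hence $k\neq\pm2$, and $\alpha\neq\pm\beta$ if $k=1$ or $k=3$.

\begin{lemma}\label{half}
If the bottom is a half, then $b_0,b_1,b_2$ have equal heights and equal limits.
\end{lemma}

\begin{proof}
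The heights differ pairwise by $0$ or $2$, so two are equal, say those of $b_1,b_2$. At this height all three parabolas agree. As $f_{a_1}-f_{a_2}$ also vanishes at the height of $b_0$, the claim follows from (\ref{k}).
\end{proof}

\begin{lemma}\label{turn}
Let $z,v,z'$ be consecutive boundary vertices of the bottom, all adjacent to the interior vertex $p$, and let $v$ be a turn. Let $\alpha$ be the leading coefficient of $f_p$, and let $\lambda=\Delta\bar w/\Delta\bar h$ be the slope of the edge $zv$. Then
\[
z'-z=(u_{z'}-u_z)(n+o(1)),\qquad n=\left(-\tfrac\lambda2,\ 1,\ -\tfrac{3\alpha^2+\lambda^2}{4}\right),
\]
and $n$ is normal to the limit of the face $zvp$.
\end{lemma}

\begin{proof}
We have $\bar z=\bar z'$. The vector $z'-z$ is orthogonal to $\frac12(z+z')-v$ and to $\frac12(z+z')-p$, whose residues span the plane of the limit face. For $\lambda=0$ these residues are $(\pm1,0,0)$ and $(\mp\frac12,-\frac1\alpha,-\frac{3\alpha}4)$, up to adding a multiple of the first to the second, and $n$ is normal to both. A shear gives the general case.
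\end{proof}

Now let the bottom be the cap of $pq$. By a translation, a shear and possibly $h\mapsto-h$ we arrange that $w_x=w_y=0$, that $x$ has height $0$, and that $y$ has height $k\in\{1,3\}$. Then $f_p=\alpha h(h-k)$ and $f_q=\beta h(h-k)$, with $\alpha,\beta$ satisfying (\ref{k}). Let $\mu$ be a difference of minimal valuation among the $u$-coordinates of the hexagon.

\begin{lemma}\label{cap}
The path $x,p_1,p_2,y$ has one of the following types, and $\Theta:=Q(y-x)-k^2$ is as listed.
\[
\begin{array}{|c|c|l|}
\hline
\mbox{Type}&\mbox{Heights}&\\ \hline
\ty S&0,1,2,3&\Theta=-6\alpha(u_x+u_y-u_{p_1}-u_{p_2})+o(\mu)\\ \hline
\ty L&0,1,2,1&\Theta\approx-2\alpha(u_y-u_{p_1})\\ \hline
\ty M&0,-1,0,1&\Theta\approx-2\alpha(u_x-u_{p_2})\\ \hline
\ty N&0,1,0,1&\Theta\approx\frac32\alpha^2(u_y-u_{p_1})(u_x-u_{p_2})\\ \hline
\end{array}
\]
The same holds for the path $x,q_1,q_2,y$ with $\beta$ in place of $\alpha$.
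\end{lemma}

\begin{proof}
For $\ty S$, sum (\ref{dh}) along the path, using $\bar w_{p_1}=\bar w_{p_2}=-2\alpha$ and $Q(y-x)=(h_y-h_x)^2$. For $k=1$ we have $\Theta=B(y-p_1,\,y+p_1-2x)$. In type $\ty L$ the second argument has residue $(2,0,0)$, and Lemma~\ref{turn} applies to the first with $\lambda=2\alpha$. Type $\ty M$ is symmetric to $\ty L$. Finally, $y-p_1$ is orthogonal to $y+p_1-2p_2$, so $\Theta=-2B(y-p_1,x-p_2)$. In type $\ty N$, Lemma~\ref{turn} applies to both arguments with $\lambda=0$, and $Q(n)=-\frac34\alpha^2$.
\end{proof}

We describe the cap by a word such as $\ty{LM}$, whose first letter is the type of the path around $p$. The two expressions for $\Theta$ must agree, and this is our main source of information.

\section{Classifying the ends}\label{classify}
One case needs a calculation, which we do first.

\begin{lemma}\label{calc}
Let $g_{x'},g_{y'},g_r,g_s\in\C[h]$ be quadratic, with leading coefficients $\xi,\eta,\rho,\sigma\neq0$. Assume that for each of the pairs $x'r$, $x's$, $y'r$, $y's$, $rs$ the value of $D$ on the difference is the product of the two leading coefficients. Assume also that the first four differences vanish at $1,-1,2,0$ respectively. Put $E_0=(g_{x'}-g_s)(0)$ and $E_1=(g_{y'}-g_r)(1)$. Then $3E_0^2-2E_0E_1+3E_1^2\neq0$.
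\end{lemma}

\begin{proof}
1.) (Parametrization) Scale so that $\xi=1$. Since $f=g_{x'}-g_r$ vanishes at 1, we have $f(-1)f(3)=-16D(f)=-16\rho$ and $f(-1)+f(3)=8(1-\rho)$. Write $f(-1)=4/a$, and likewise $(g_{x'}-g_s)(1)=4/b$. Then $a,b\notin\{0,\frac12,2\}$ and
\begin{equation}\label{ab}
\rho=\frac{2a-1}{a(2-a)},\qquad\sigma=\frac{2b-1}{b(2-b)},\qquad E_0=\sigma\,\frac{b^2-2b+3}{2b-1}.
\end{equation}
The polynomial $T=g_s-g_r$ has leading coefficient $\sigma-\rho$, and $T(-1)=4/a$, $T(1)=-4/b$. Therefore
\[
a^2b^2(2-a)(2-b)\,(D(T)-\rho\sigma)=-3ab\left((a-b)^2+2(a+b)-5\right).
\]
With $z=a-b$ we get $4a=5+2z-z^2$ and $4b=5-2z-z^2$. With $J=8ab(2-a)(2-b)\neq0$ this gives
\begin{align*}
J\cdot(\rho-\sigma)&=z(z^2-3)(z^2-7),\\
J\cdot(T'(0)+\rho+\sigma)&=z^2(z^2+1)(z^2-7),\\
J\cdot(T'(0)-\rho-\sigma)&=3(z^2+5)(z^2-3).
\end{align*}
The hypotheses are invariant under $h\mapsto1-h$, $x'\leftrightarrow y'$, $r\leftrightarrow s$. So there is a second parameter $\tilde z$, for which the same formulas hold up to a common factor, with $\rho,\sigma$ interchanged and $T'(1)=T'(0)+2(\sigma-\rho)$ in place of $T'(0)$.

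If $\rho=\sigma$, then $z\in Z:=\{0,\pm\sqrt3,\pm\sqrt7\}$, and $T$ is linear with zero $h_0=2z/(z^2-5)\in Z$. By symmetry $1-h_0\in Z$, which is impossible. So $\rho\neq\sigma$, and
\[
\frac{z(z^2+1)}{z^2-3}+\frac{\tilde z(\tilde z^2+1)}{\tilde z^2-3}=2,\qquad
\frac{3(z^2+5)}{z(z^2-7)}+\frac{3(\tilde z^2+5)}{\tilde z(\tilde z^2-7)}=2.
\]
2.) (Elimination) Put $z+\tilde z=2S$ and $(z+1)(\tilde z+1)=2V$. Here $V\neq0$, since $z=-1$ means $a=\frac12$. The two equations become $e_1=e_2=0$, where
\begin{align*}
e_1&=(S-1)V^2-2(S^2-3S+1)V-(S+1)(2S^2+1),\\
e_2&=2V^3+(11-9S)V^2-2(S^2-7S-6)V-3(S+3)(2S^2+1).
\end{align*}
They have no solution with $S=-1$, $V\neq0$. We have $(S+1)e_2-3(S+3)e_1=2Ve_3$ with
\[
e_3=(S+1)V^2-2(3S^2+S-5)V+2S^3+6S^2-11S+15 .
\]
Eliminating $V^2$ from $e_1,e_3$ gives
\begin{equation}\label{V}
2(S^3-2S+2)\,V=2S^4+4S^3-7S^2+14S-7 .
\end{equation}
The resultant of $e_1,e_3$ with respect to $V$ is $-12(S+1)\chi(S)$, where
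\[
\chi=4S^7-4S^6-24S^5+56S^4-87S^3+71S^2-25S-3 .
\]
Its factorizations into irreducibles modulo 5 and modulo 7 are
\[
4(S^4+2S+4)(S^3+4S^2+4S+2),\qquad 4(S+1)(S+3)(S^5+2S^4+4S^3+6S^2+5).
\]
Hence $\chi$ is irreducible over $\Q$.\\
3.) (Conclusion) The hypotheses and the claim are invariant under field automorphisms of $\C$. Since $\chi(-1)>0>\chi(0)$, we may assume $-1<S<0$. Then $V<0$ by (\ref{V}), so $z$ and $\tilde z$ are real. By (\ref{ab}) and its symmetric counterpart, $E_0$ and $E_1$ are real and $E_0\neq0$. The quadratic form in the claim is positive definite.
\end{proof}

\begin{proposition}\label{types}
Up to relabelling and $h\mapsto-h$, each end has one of three types.\\
Type $\ty P$: Bottom and top are opposite halves. The $b_j$ have height $0$ and the $c_j$ have height $k:=1$.\\
Types $\ty{SS}$ and $\ty{LM}$: The bottom is the cap of $pq$ and has the named type. The top is the cap of $rs$, and the other four faces have level $\ell=m/2$. If $u_{p_1}=0$, then $\nu(u_x)=\ell$, and $u_y\approx-u_x$ resp.\ $\alpha u_y\approx\beta u_x$.\\
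In all types $\ell(dF)=m-\ell(F)$ for all faces $F$, and $\bar h_{dv}=k-\bar h_v$ for all vertices $v$ of the hexagons.
\end{proposition}

\begin{proof}
If bottom and top are halves, Lemma~\ref{half} gives type $\ty P$. Otherwise we may assume, after reversing, that the bottom is the cap of $pq$, normalized as for Lemma~\ref{cap} and with $u_{p_1}=0$. The top is disjoint from it. Up to relabelling there are four cases. In each of them $p_1$ lies on the boundary of the top, so $\nu(u)\geq m$ on this boundary.

\medskip\noindent\underline{The top is the half around $rsy'$}: Its boundary is $x',p_1,p_2,y,q_2,q_1$. Let $\ell$ be the level of $xx'p_1$, so $0<\ell<m$. By (S), $\nu(u_x)=\ell$ and $\nu(w_{x'})=-\ell$. By Lemma~\ref{half}, $x',p_2,q_2$ have a common limit $z$ at the top. Comparing the two expressions for $\Theta$ excludes $\ty{SS}$ and $\ty{MM}$, as $\alpha\neq\beta$, and $\ty{MN}$, $\ty{NM}$ by their valuations. Since $p_2,q_2$ have equal heights, only $\ty{LL}$ and $\ty{NN}$ remain. So $p_1,q_1$ have equal heights.

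Apply Lemma~\ref{turn} at the top to $x'-p_2$, $x'-q_2$ and $p_2-q_2$. The first two have $\Delta w\approx w_{x'}$, and the third has $\Delta w=o(w_{x'})$. So the first two have the same vector $n$. Thus in the limit the faces $zp_1r$ and $zq_1s$ are coplanar, and the edges $zp_1$, $zq_1$ have the same slope, whence $p_1=q_1$. Now $z,p_1,r,s$ are coplanar and have mutual distance 1, a contradiction.

\medskip\noindent\underline{The top is the cap of $ry'$}: Its boundary is $p_2,p_1,x',s,q_2,y$. Let $\ell_1,\ell_2$ be the levels of $xx'p_1$ and $q_1q_2s$. They lie strictly between $0$ and $m$. By (S), $\nu(u_x)=\ell_1$, $\nu(w_{x'})=-\ell_1$ and $\nu(u_{q_1})=\ell_2$. If $\ell_1=\ell_2$, then $\Delta u\,\Delta w$ is a unit on the edge $q_1x'$, so the heights of $q_1$ and $x'$ do not differ by $\pm1$.

Type $\ty{SS}$ gives $(\alpha-\beta)u_x+\beta u_{q_1}=o(\mu)$, so $\ell_1=\ell_2$. But there $q_1$ has the height of $p_1$, which differs by $\pm1$ from that of $x'$. Hence $k=1$. For the types $\ty L,\ty M,\ty N$ the path around $p$ gives $\nu(\Theta)\geq m$, $=\ell_1$, $\geq m+\ell_1$, and the path around $q$ gives $\nu(\Theta)=\ell_2$, $\ell_1$, $\ell_1+\ell_2$. Since $\ty{MM}$ would force $\alpha=\beta$, the type is $\ty{LN}$, or $\ty{ML}$ with $\ell_1=\ell_2$. In neither case is $y$ a turn.

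The element $(p,y')(q,r)(x,s)(y,p_2)(p_1,q_2)(q_1,x')$ of $A$ interchanges the two caps. So $p_2$ is not a turn either, and both caps have type $\ty{ML}$. Then $q_2$ is a turn of the bottom and $p_1$ is a turn of the top. So $q_1$ has height $1$ and $x'$ has height $0$, contradicting $\ell_1=\ell_2$.

\medskip\noindent\underline{The top is the cap of $rs$}: By (S) both faces at $xx'$ have level $\nu(u_x)<m$, and both faces at $yy'$ have level $\nu(u_y)<m$. Type $\ty{SS}$ gives $u_y\approx-u_x$. For $k=1$ the two paths have different types, because $\alpha\neq\pm\beta$, and neither has type $\ty N$, by the valuations. So we may assume type $\ty{LM}$, and $\alpha u_y\approx\beta u_x$. In both cases the four faces have a common level $\ell$.

The same applies to the top, which has type $\ty{SS}$ exactly if $p_1,q_1$ have equal heights. This forces $x',y'$ to have the heights $0,k$, which proves $\bar h_{dv}=k-\bar h_v$. The slopes $\lambda,\lambda'$ of the edges $xp_1$, $xq_1$ at the bottom are different, a fact unaffected by shears. By (\ref{dh}), $h_{p_1}-h_{q_1}$ differs from its residue by $\frac12(\lambda-\lambda')u_x+o(u_x)$, which has valuation $\ell$. Reversing shows that this valuation is $m-\ell$. Thus $m=2\ell$.

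\medskip\noindent\underline{The top is the complement of the bottom}: Let $U_v$ be the residue of $\ep^{-m}u_v$. In the limit of the top, the points $(\bar h_v,U_v)$ of the hexagon lie on the parabolas of $x',y',r,s$. From now on all points refer to this limit. Up to symmetry there are three subcases.

1.) Both paths have the same type. Then $p_1=q_1$ and $p_2=q_2$. So $p_1,p_2,r,s$ is a regular tetrahedron. The vertex $x'$ has distance 1 from $p_1,r,s$ and lies outside the degenerate plane. Hence it is the mirror image of $p_2$ in the plane $p_1rs$, and $Q(x'-p_2)=\frac83$. In particular $x\neq p_2$, and likewise $y\neq p_1$. For $k=1$, however, Lemma~\ref{cap} and $\alpha\neq\pm\beta$ force $x=p_2$ or $y=p_1$. For $k=3$ they give $U_x+U_y=U_{p_1}+U_{p_2}$. Shear so that $U_{p_1}=U_{p_2}=0$. The reflection $h\mapsto3-h$ interchanges $p_1,p_2$ and fixes $r,s$, so it interchanges $x',y'$. Thus $U_x=U_y=0$, that is, $x=2p_1-p_2$. Then $Q(x-x')=4-\frac83\neq1$, a contradiction.

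2.) Type $\ty{LN}$. Then $\nu(u_y-u_{p_1})\geq2m$, so $y=p_1=q_1=:z$, and $z,r,s,y'$ is a regular tetrahedron. Each of $p_2,q_2$ has distance 1 from three of its vertices, among them $z$ and $y'$. So all six points are congruent to real points, and $Q(p_2-q_2)\leq3$. But $p_2,q_2$ lie in the degenerate plane at heights $2$ and $0$, so $Q(p_2-q_2)=4$.

3.) Type $\ty{LM}$. By (\ref{D}) the four parabolas satisfy the hypotheses of Lemma~\ref{calc}, with $E_1=U_y-U_{p_1}$ and $E_0=U_x-U_{q_2}$. Lemma~\ref{cap} gives $\alpha E_1=\beta E_0$, and (\ref{k}) gives $3\alpha^2-2\alpha\beta+3\beta^2=0$. This contradicts Lemma~\ref{calc}.
\end{proof}

\section{Line symmetry}\label{line}

\begin{lemma}\label{notP}
At an end of type $\ty P$, the six edges $a_jc_j$ and $d(a_jc_j)$ have $\nu(t_e-1)\geq m$. Every irreducible curve $C\subseteq\X$ has an end of type $\ty{SS}$ or $\ty{LM}$, and at its generic point the 12 vertices are different.
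\end{lemma}

\begin{proof}
By Lemma~\ref{turn}, $\nu(Q(b_{j+1}-b_{j-1}))\geq2m$. Together with reversing, this is the first claim. The three $c_j$ are not all equal over $K$, for otherwise their limit, the limit of the $b_j$ and the limits of the $a_j$ would be five points of mutual distance 1. The same holds for the $b_j$. So at least four of the six functions $t_e-1$ are not identically zero on $C$.

If all ends of $C$ had type $\ty P$, the non-constant functions $t_e-1$ would thus have at least $4\sum m$ zeros, where the sum runs over the ends. But $\sum_e\deg t_e=\frac12\sum\sum_e|\nu(t_e)|=3\sum m$.

At an end of the other two types, the sets $\{p,q\}$, $\{x,y\}$, $\{p_1,p_2,q_1,q_2\}$, $\{x',y'\}$, $\{r,s\}$ are distinguished by the valuations of $u$ and $w$. Within each set the vertices differ in height or, because $\alpha\neq\beta$, in their limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, 1.)]
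A non-isolated point of $\X$ lies on an irreducible curve $C$. It suffices to show $X^*=X$ for the generic point $X$ of $C$. By Proposition~\ref{types}, at each end $X^*$ has, in the coordinates $(k-h,\ep^mw,\ep^{-m}u)$, the same levels and heights as $X$ has in $(h,u,w)$. These coordinates have the same orientation. By (\ref{val}) the function $t_e(X^*)/t_e(X)$ has no zeros or poles at the ends. So it is constant.

Choose an end of type $\ty{SS}$ or $\ty{LM}$, and let $e$ be one of $pp_1$, $pp_2$, $qq_1$, $qq_2$, $xx'$. The two faces at $e$ have the same level. In the limit at this level, three of their four vertices lie in the plane $u=0$, on the parabola of the fourth. So the limit is determined up to a motion by the three heights. Hence $t_e(X^*)=t_e(X)$ for these five edges.

The first four equalities give motions $\gamma_p$ and $\gamma_q$ which map each of the vertices $p,x,p_1,p_2,y$, resp.\ $q,x,q_1,q_2,y$, to the opposite one. The fifth gives $Q(p_1-q_1)=Q(q_2-p_2)$. Put $\gamma=\gamma_p^{-1}\gamma_q$. Then $\gamma$ fixes $x$ and $y$, and
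\[
Q(p_i-\gamma q_1)=Q(d(p_i)-d(q_1))=Q(p_i-q_1),\qquad i=1,2 .
\]
The points $x,p_1,p_2,y$ are affinely independent. Indeed, the residues of their coordinates $(h,\ep^{-\ell}u,w)$ are
\begin{align*}
\ty{SS}:&\quad(0,U,0),\ (1,0,-2\alpha),\ (2,0,-2\alpha),\ (3,-U,0),\\
\ty{LM}:&\quad(0,U,0),\ (1,0,0),\ (2,0,2\alpha),\ (1,\beta U/\alpha,0),
\end{align*}
with $U\neq0$. Thus $\gamma q_1=q_1$. As $\bar w_{q_1}\neq0$, the points $x,y,q_1$ are not collinear, so $\gamma=1$. Now $\gamma_p$ maps all eight vertices of the cap to the opposite ones. Its square fixes $p_1,p_2,q_1,q_2$, whose limits are not collinear. So $\gamma_p^2=1$, and $\gamma_p$ also maps $r,s,x',y'$ to the opposite vertices.
\end{proof}

\section{The curve of icosahedra}\label{curve}
Let $\Gamma$ be the union of all curves in $\X$. It is exactly the set of line-symmetric solutions. Indeed, for a fixed half-turn there are 18 unknowns and 15 equations, and the centralizer of the half-turn has dimension 2. So no line-symmetric solution is isolated. The group $G=A/\langle d\rangle\times C_2$ of order 120 acts on $\Gamma$, the second factor by taking mirror images.

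Choose one edge from each of the 15 pairs of opposite edges. The \emph{datum} of an end of type $\ty{SS}$ or $\ty{LM}$ consists of three items:
\begin{itemize}
\item the chosen edge whose cap is, after reversing if necessary, the bottom;
\item the height differences along its boundary, in positively oriented coordinates;
\item the ratio $\alpha/\beta$.
\end{itemize}
For $\ty{SS}$ there are 2 height patterns and $\alpha/\beta=(7\pm2\sqrt6)/5$. For $\ty{LM}$ there are 4 height patterns and $\alpha/\beta=(1\pm2\sqrt{-2})/3$.

\begin{lemma}\label{180}
Each datum belongs to exactly one end, and this end has $m=2$. So $\dim\X\leq1$, and there are $60$ ends of type $\ty{SS}$ and $120$ of type $\ty{LM}$. Each of these two sets is a $G$-orbit.
\end{lemma}

\begin{proof}
Take such an end, with $w_x=w_y=0$, and let $\gamma$ be its half-turn. The linear part of $\gamma$ reverses the path $L_0,\ldots,L_m$. So the linear part of $\ep^mw\circ\gamma$ is an isotropic form mapping $L_j$ onto $\ep^j\OO$ for $0\leq j\leq m$. It is therefore a unit times $u+\kappa h-\kappa^2w/4$ with $\nu(\kappa)\geq m$. After an opposite shear, a scaling and a translation we thus have
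\[
\gamma(h,u,w)=(k-h,\ \tau^2w,\ u/\tau^2),\qquad\nu(\tau)=\ell,\qquad u_p=1,\qquad w_x=w_y=0 .
\]
Write $u_x=\tau U_x$ and $u_y=\tau U_y$. The solution is determined by $\tau$ and the 15 integral unknowns
\[
h_x,h_y,h_{p_1},h_{p_2};\qquad h_p,w_p,h_q,u_q,w_q;\qquad w_{p_1},w_{p_2},w_{q_1},w_{q_2};\qquad U_x,U_y .
\]
Note that $u_{p_1}=\tau^2w_{q_2}$, $h_{q_2}=k-h_{p_1}$, and so on. As equations we take
\begin{itemize}
\item[(i)] equation (\ref{dh}) for $xp_1$, $p_1p_2$, $p_2y$, $xq_1$, with the signs given by the datum;
\item[(ii)] the equations of the nine interior edges of the cap;
\item[(iii)] the sum of the six signed square roots (\ref{dh}) around the hexagon, divided by $\tau$;
\item[(iv)] the equation $(h_x+h_y-k)^2-U_xU_y=1$ of the edge $xx'$.
\end{itemize}
They are analytic near $\tau=0$, and equivalent to the edge equations for $\tau\neq0$. At $\tau=0$ the system is triangular. First, (i) is a regular linear system for the four heights. Then (ii) gives $h_p=h_q=k/2$ and $w_p=u_qw_q=1-k^2/4$, makes $u_q=\alpha/\beta$ a simple root of (\ref{k}), and determines the $w_{p_i},w_{q_i}$. Finally (iii) and (iv) read $U_x+U_y=0$, resp.\ $\alpha U_y=\beta U_x$, and $U_xU_y=-1$. These have two simple solutions, interchanged by $\tau\mapsto-\tau$.

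By the implicit function theorem, each datum has a unique solution in power series in $\tau$, up to this sign. Every end with the datum arises from it by substitution. So there is at most one such end, and by Lemma~\ref{notP} there are only finitely many curves in $\X$. Hence $\dim\X\leq1$. Conversely, the series has the levels $0,1,2$ and defines an end with the given datum. As some $t_e$ has order 1 in $\tau$, we get $\ell=1$.

The mirror image negates the height differences. The relabellings $(p,q)(p_1,q_1)(p_2,q_2)$ and $(p,q)(x,y)(p_1,q_2)(p_2,q_1)$ of the cap both invert $\alpha/\beta$. In type $\ty{LM}$ the first moves the pair of turns and the second does not. This proves transitivity.
\end{proof}

\begin{lemma}\label{P}
There is a $G$-orbit of $120$ ends of type $\ty P$. Six of them have a given half as bottom and the $c_j$ higher than the $b_j$. Their limits, taken up to scalings, shears and translations, are different, and are conjugate under field automorphisms of $\C$.
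\end{lemma}

\begin{proof}
1.) (Equations) We look for solutions with the half-turn $(h,u,w)\mapsto(1-h,\tau w,u/\tau)$ and $w_{b_0}=0$, for small $\tau$. Then $u_{b_j}=\tau w_{c_j}$, $u_{c_j}=\tau w_{b_j}$ and $h_{c_j}=1-h_{b_j}$. The three equations (\ref{dh}) of the hexagon determine the $h_{b_j}=O(\tau)$. There remain 15 unknowns, including $\tau$, and 12 equations.

Write the unit sphere around $a_j$ as a graph $w=F_j(h,u)$. The six equations $w_{b_{j\pm1}}=F_j(b_{j\pm1})$ imply $\sum_j(F_j(b_{j+1})-F_j(b_{j-1}))=0$. This sum vanishes identically for $\tau=0$. Replace one of the six equations by the sum divided by $\tau$.

At $\tau=0$ the other equations say that all $b_j=0$, that $0,a_0,a_1,a_2$ is a regular tetrahedron, and that $w_{c_j}=\lambda_j:=f_{a_j}(1)$. By (\ref{dh}), $h_{b_i}+h_{b_j}=-\tau\lambda_i\lambda_j/2+O(\tau^2)$. So the $(h,u)$-part of $b_{j+1}-b_{j-1}$ is $\tau(\lambda_{j+1}-\lambda_{j-1})(-\lambda_j/2,1)+O(\tau^2)$. The vector $n$ of Lemma~\ref{turn} is tangent to the sphere. Hence at $\tau=0$ the new equation is
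\begin{equation}\label{ceva}
\det\left(1,\ \lambda_j,\ 3\alpha_j^2+\lambda_j^2\right)_{j=0,1,2}=0,
\end{equation}
where $\alpha_j$ is the leading coefficient of $f_{a_j}$.\\
2.) (Solving them for $\tau=0$) Write $f_{a_j}=\frac12(r_j-r_j')h^2+(r_j+r_j')h$. Then $2\lambda_j=3r_j+r_j'$ and $3\alpha_j^2+\lambda_j^2=3r_j^2+r_j'^2$. By (\ref{D}) the edge $a_ia_j$ has length 1 if and only if
\[
4(r_i-r_j)(r_i'-r_j')=(r_i-r_i')(r_j-r_j').
\]
This condition is invariant under {\sc M\"obius} transformations, and the affine ones among them act as scalings and shears. Let $\omega$ be a primitive third root of unity, $R=\sqrt2+\sqrt3$ and $R'=\sqrt2-\sqrt3$. Then $r_j=R\omega^j$, $r_j'=R'\omega^j$ is a solution, and hence so is
\[
r_j=(R\omega^j-\zeta)^{-1},\qquad r_j'=(R'\omega^j-\zeta)^{-1}\qquad(\zeta^3\neq R^3,R'^3).
\]
The regular tetrahedra with vertex $0$ form a smooth variety of dimension 3. So $\zeta$ is a local coordinate on it modulo scalings and shears, and different $\zeta$ are inequivalent.

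Since $dr_j/d\zeta=r_j^2$, and likewise for $r_j'$, the determinant (\ref{ceva}) is a constant multiple of the {\sc Wronsk}ian of the two functions $\sum_j\omega^{-j}\lambda_j$ and $\sum_j\omega^{-2j}\lambda_j$. Put $N=\zeta^3$. Up to constants and the denominator $(R^3-N)(R'^3-N)$, these functions are
\[
\zeta\left(20-4\sqrt6+(4\sqrt2+2\sqrt3)N\right)\quad\mbox{and}\quad4\sqrt2-2\sqrt3-(20+4\sqrt6)N .
\]
So (\ref{ceva}) becomes $(13\sqrt2+9\sqrt3)N^2-86N-(13\sqrt2-9\sqrt3)=0$. The roots are $R'^3$ and
\[
N_0=R^3\,\frac{13\sqrt2-9\sqrt3}{13\sqrt2+9\sqrt3}.
\]
Numerator and denominator have product 95 and sum $26\sqrt2$. The prime 5 is unramified in $\Q(\sqrt2,\sqrt3,i)$, so $N_0$ has valuation $\pm1$ at the primes above 5. Hence it is not a cube in this field.\\
3.) (The ends) Near a solution with $\zeta^3=N_0$, the solution set of our system has dimension at least $15-12=3$, whereas its part in $\tau=0$ has dimension 2. So there is an analytic arc through this solution on which $\tau$ is not identically zero. It defines an end of type $\ty P$ with the given limit.

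Cyclic relabellings of the $a_j$ permute the three values of $\zeta$. Transpositions change the sign of $\det(a_0,a_1,a_2)=\pm\sqrt{-2}$. So relabelling gives six different limits. Automorphisms fixing $\Q(\sqrt2,\sqrt3,i)$ also permute the three values of $\zeta$ transitively. An automorphism negating $\sqrt{-2}$ changes the sign of the determinant. Apply it to the three ends with one sign; the resulting limits solve (\ref{ceva}) and have the other sign. For this sign, relabelling shows that the admissible solutions of (\ref{ceva}) are the three remaining limits. Here the point $\zeta=\infty$ is no solution, since there the determinant is a non-zero multiple of $\det(1,\omega^j,\omega^{2j})$. Thus all six limits are conjugate. Ten hexagons and the mirror image give $6\cdot10\cdot2=120$ ends.
\end{proof}

\begin{lemma}\label{fold}
For each edge $e$ there are at least four real points of $\Gamma$ with $t_e=1$.
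\end{lemma}

\begin{proof}
Let $e=xx'$. In {\sc Cartesi}an coordinates put
\begin{gather*}
p_1=q_1=(0,0,\tfrac12),\qquad p_2=q_2=(0,0,-\tfrac12),\qquad p,q=(\tfrac1{\sqrt2},\pm\tfrac12,0),\\
x=(\tfrac{2\sqrt2}3,0,\tfrac56),\qquad y=(\tfrac{2\sqrt2}3,0,-\tfrac56).
\end{gather*}
All edges of the cap have length 1. Define the other vertices by the half-turn about $\R(\cos\varphi,\sin\varphi,0)$. The one remaining condition $|x-x'|=1$ means $\sin\varphi=\pm3/(4\sqrt2)$. The two choices of sign give four different points of $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, 2.)]
1.) (Counting zeros) By Lemma~\ref{notP} no $t_e-1$ vanishes identically on a component of $\Gamma$. For an end let $Z$ be the sum of the orders of the zeros of all $t_e-1$ there. In type $\ty{SS}$ the edges $xx'$, $yy'$ give $Z\geq2$. In type $\ty{LM}$ the edges $pp_2$, $qq_1$ and their opposites give $Z\geq4$. In type $\ty P$ we have $Z\geq6m$. So
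\[
3m-Z\ \leq\ 4,\quad2,\quad-3m
\]
in the three types. For any union of components of $\Gamma$ we have $\sum_e\deg t_e=\sum3m$. Hence $\sum(3m-Z)$ is the total number of zeros of the $t_e-1$ at finite points of its normalization.

For $\Gamma$ itself this number is at least $4\cdot30=120$ by Lemma~\ref{fold}. By Lemmas~\ref{180} and~\ref{P} it is at most $4\cdot60+2\cdot120-3\cdot120=120$. So equality holds throughout. There are exactly 120 ends of type $\ty P$, each with $m=1$, and
\[
\deg t_e=(6\cdot180+3\cdot120)/30=48 .
\]
The squared diagonal $\frac34(2-t_e-t_e^{-1})$ then has degree 96 on $\Gamma$, and degree 48 on the curve of {\sc Gram}-matrices.\\
2.) (Real points) Equality also shows that above each point of Lemma~\ref{fold} there is just one point of the normalization, and that $t_e-1$ has a simple zero there. So these are smooth real points of $\Gamma$, and real arcs pass through them. By Lemma~\ref{notP} all but finitely many real points of $\Gamma$ are icosahedra. A real algebraic curve has only finitely many isolated points.\\
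3.) (Irreducibility) Let $C$ be a component with an end of type $\ty P$. The union of its $G$-translates has all 120 ends of type $\ty P$, which contribute $-360$ to $\sum(3m-Z)$. Each of the other two orbits contributes 240, and the sum is non-negative. So $C$ has ends of all three types.

Let $C'$ be the union of $C$ and its mirror image. Field automorphisms of $\C$ permute the components and the ends, and they act on a datum only through $\alpha/\beta$. By Lemma~\ref{180}, those fixing $\sqrt6$ fix an end of $C$, and so do those fixing $\sqrt{-2}$. These two subgroups of index 2 generate all automorphisms. So $C'$ is stable under all of them.

Consequently $C'$ has all four ends of type $\ty{SS}$ belonging to some pair of opposite edges. By Lemma~\ref{P} and 1.), it has all twelve ends of type $\ty P$ belonging to some hexagon. An element of $A/\langle d\rangle\cong A_5$ which maps an end of $C'$ to an end of $C'$ stabilizes $C'$. So the stabilizer of $C'$ contains a {\sc Klein} four-group and a group $S_3$. It is therefore $A_5$. Thus $C'$ has all ends, and $C'=\Gamma$. The curve of {\sc Gram}-matrices is the image of $C$.
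\end{proof}

\begin{proof}[Proof of Proposition~\ref{cons}]
The permutation $d$ reverses the orientation of the abstract icosahedron, while a half-turn preserves that of space. So a line-symmetric icosahedron has oriented volume $0$ and cannot be embedded. A flex runs through infinitely many points of an irreducible curve on which all squared diagonals of combinatorial distance 2 are non-constant.
\end{proof}

\section{Icosahedra without symmetry}\label{bound}

\begin{proof}[Proof of Theorem~\ref{main}, 3.)]
By part 1.), an icosahedron with trivial automorphism group is an isolated point of $\X$. This proves finiteness. Each class of such icosahedra accounts for 240 isolated points.

The multihomogeneous {\sc B\'ezout} number bounds the number of isolated solutions, also when curves of solutions are present \cite{MS}. By \cite[Section 3]{BES}, for our equations with one face pinned it is $2^9$ times the number of orientations of the other 27 edges in which the pinned vertices have indegree 0 and all others have indegree 3. Orient the face opposite to the pinned one first. Direct enumeration gives 29 completions for each of its two cyclic orientations, and 8 for each of the other six. So $\X$ has at most $2^9\cdot106=54272$ isolated points.

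Table 1 of \cite{BNPRS} lists 14 {\sc Gram}-matrices over number fields, all with non-trivial automorphism group. Only the first is line-symmetric. For the other 13 the indices of the groups in $A$, and the degrees of the pairwise different minimal polynomials of the traces, are as follows.
\[
\begin{array}{|l|ccccccccccccc|}
\hline
\mbox{Index}&1&6&30&6&10&30&30&60&12&20&60&60&12\\ \hline
\mbox{Degree}&2&2&2&4&4&12&5&43&2&2&18&42&2\\ \hline
\end{array}
\]
Algebraic conjugates with different traces lie in different $A$-orbits. Multiplying within the columns and adding, we obtain 6916 complex {\sc Gram}-matrices which have a symmetry but are not line-symmetric. By part 1.), each of them gives two isolated points of $\X$. The number of classes with trivial group is therefore at most $(54272-2\cdot6916)/240<169$.
\end{proof}

\end{document}
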